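\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FH}{\mathcal{F}_d^{\mathrm H}}
\newcommand{\FC}{\mathcal{F}_M^{\mathrm C}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textsc{\underline{#1}}}

\title{Optimal rates for linear prediction under pure differential privacy}
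\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear and kernel predictors with a Lipschitz loss are among the most studied
objects in private learning. Under $(\eps,\delta)$-differential privacy their
optimal excess risk is known up to logarithmic factors, and in high dimension it
is $(n\eps)^{-1/2}$. Under pure $\eps$-differential privacy, the known methods
give only $(n\eps)^{-1/3}$, and the optimal rate has not been determined.

We determine the minimax excess empirical risk under pure privacy, up to
universal constants, for every sample size, dimension and $\eps\le1$. In high
dimension it is $(n\eps)^{-1/2}$ for Lipschitz losses and $(n\eps)^{-2/3}$ for
smooth ones, as under approximate privacy. The optimal predictor is a sum of
logarithmically many clipped linear functions. Some nonlinearity is necessary:
learners that return a linear function cannot improve on $(n\eps)^{-1/3}$ and
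$(n\eps)^{-1/2}$, respectively. We also obtain the optimal rate for convex
aggregation of a large dictionary, which includes the Lasso. Finally, for an
arbitrary real-valued class on a finite domain, we characterize the rate up to
logarithmic factors through one-way communication complexity. The upper bounds
are information-theoretic.
\end{abstract}

\section{Introduction}\label{sec:intro}

Differential privacy \citep{DMNS06} limits what a fitted model can reveal about
any one training record. Its original, \emph{pure} form bounds the likelihood
ratio of every output by $e^{\eps}$. Its \emph{approximate} form allows an
additive slack $\delta$. Logistic regression, support vector machines and the
Lasso all have well-known private versions \citep{CMS11,RBHT12,TTZ15}. In each
of them the loss depends on the model only through a real-valued prediction. It
is thus a basic question how accurately such predictions can be learned under
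each form of privacy.

\subsection{Motivation}

Let $n$ be the sample size, and let features and competing linear predictors lie
in the unit ball of $\R^d$. Under approximate privacy the question has been
answered. \citet{JT14} showed that the dimension can be removed from the excess
risk if the norm of the output is unconstrained. \citet{SSTT21} and
\citet{ABGMU22} then identified the rate for convex Lipschitz losses as
$\min\{(n\eps)^{-1/2},\sqrt d/(n\eps)\}$, up to logarithmic factors.

The guarantees under pure privacy are polynomially weaker. The method of
\citet{BST14} gives $d/(n\eps)$. Random projections, used for pure privacy by
\citet{KJ16}, \citet{NUZ20} and \citet{BMS22}, replace $d$ by a smaller
dimension $k$ at the price of an error $k^{-1/2}$, and this balance leads to the
exponent $1/3$. A similar gap appears over the $\ell_1$ ball with smooth losses,
where \citet{AFKT21} obtain a privacy cost of $(n\eps)^{-1/2}$ under pure
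privacy and $(n\eps)^{-2/3}$ under approximate privacy. As far as we know, it
has not been settled whether these gaps are inherent. There are three reasons to
settle it.
\begin{enumerate}
\item For general convex losses, pure privacy does cost a further factor
$\sqrt d$ \citep{BST14}. This makes it natural to expect the same for
prediction.
\item For kernel methods $d$ is infinite, and only dimension-free bounds are
meaningful. \citet{CMS11}, who worked under pure privacy, asked for a kernel
method that is statistically more efficient than their reduction to random
features. The later advances of \citet{BMS22} and \citet{LPA25} on kernels use
approximate privacy.
\item At fixed $\eps$, the exponents $1/3$ and $1/2$ decide whether pure privacy
slows down learning by a polynomial factor or is nearly free.
\end{enumerate}

\subsection{Contributions}

We allow the learner to return any function and compare it with the best linear
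predictor. Our results are the following.
\begin{enumerate}
\item For Lipschitz losses, the minimax excess empirical risk under pure privacy
is of exact order
\[
\min\Big\{1,\ \frac1{\sqrt{n\eps}},\
\frac{\sqrt{d\log(e+n\eps/d)}}{n\eps},\ \frac d{n\eps}\Big\}.
\]
We also find the exact order for smooth losses. The upper bounds need no
convexity and apply to every bounded kernel with a separable feature space. They
extend to the population risk with an additional term $\log(e+n\eps)/\sqrt n$.
\item For learners that return a linear function, of any norm, the exact order
is $\min\{1,(n\eps)^{-1/3},d/(n\eps)\}$. The earlier exponents are therefore
optimal for linear outputs.
\item For convex aggregation of $M\ge(n\eps)^2$ bounded functions under squared
loss, the exact order is $\min\{1,(\log M/(n\eps))^{2/3}\}$. Linear aggregates
cannot do better than $(n\eps)^{-1/2}$.
\item For every real-valued class on a finite domain, we give upper and lower
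bounds that agree up to logarithmic factors and an additive term $1/(n\eps)$.
\end{enumerate}

\subsection{Other related work}

Our learner runs the exponential mechanism \citep{MT07} at several scales. The
closest precedent that we know is the private isotonic regression algorithm of
\citet{GKKM22}. It also scores a partial solution by its best completion, and it
clips the loss so that the sensitivity shrinks at each stage. Chaining has been
used for private query release by \citet{BBNS19} and for sequential prediction
by \citet{CL99}. We combine this type of selection with Maurey's sampling
argument \citep{Pisier81}. Our encoding of a vector by signs of Gaussian
projections is a variant of the inner product protocol of \citet{KNR99}. The
lower bounds are packing arguments in the sense of \citet{HT10}.

For statistical query release, a comparable gap between pure and approximate
privacy was closed by \citet{Nikolov23} for Euclidean error and by
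\citet{Fitz26} for maximum error; see also \citet{Zou26}. The latter problem was
solved with another form of Maurey's argument. Those bounds depend on the
logarithm of the size of the data universe, which here is at least of order $d$
or $M$, so they do not give our rates.

In binary classification, improper learning is known to help under pure privacy
\citep{BBKN14}. The sample complexity there is governed by the representation
dimension \citep{BNS19}, or equivalently by one-way communication complexity
\citep{FX15}. Our last result is a quantitative analogue for regression.
\citet{Golowich21} studies private regression under approximate privacy.

\subsection{Organization}

Section~\ref{sec:setup} defines the minimax problem and lists the questions that
we answer. Section~\ref{sec:hilbert} treats linear and kernel predictors,
Section~\ref{sec:convex} convex aggregation, and Section~\ref{sec:general}
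general classes. Section~\ref{sec:disc} describes what remains open. The
Appendix contains the proofs.

\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

Let $\cF$ be a class of functions from a domain $\cX$ to $[-1,1]$. A
\emph{record} is a pair $(x,\varphi)$, where $x\in\cX$ and $\varphi:\R\to\R$
gives the loss of each possible prediction. A labeled example $(x,y)$ with loss
$\ell$ corresponds to $\varphi=\ell(\cdot,y)$. We consider two families of
losses:
\[
\cL_1\triangleq\{\varphi:\varphi\text{ is $1$-Lipschitz}\},\qquad
\cL_2\triangleq\{\varphi\in\cL_1:\varphi'\text{ exists and is $1$-Lipschitz}\}.
\]
The index $q\in\{1,2\}$ always refers to these families. The hinge loss is in
$\cL_1$ and the logistic loss is in $\cL_2$. Two further examples are
\[
\rho_1(t)\triangleq|t|,\qquad
\rho_2(t)\triangleq\begin{cases}t^2/4,&|t|\le2,\\ |t|-1,&|t|>2.\end{cases}
\]
For labels in $[-1,1]$, a lower bound for $\rho_2(t-y)$ is also one for the
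squared loss $(t-y)^2/4$. An upper bound carries over as well, once the output
is truncated to $[-1,1]$.

For a dataset $S=((x_i,\varphi_i))_{i\le n}$ and a predictor $F:\cX\to\R$, let
$L_S(F)\triangleq n^{-1}\sum_i\varphi_i(F(x_i))$. A learner maps $S$ to a random
predictor $\hat F$. It is \emph{$\eps$-private} if
$\P_S(\hat F\in E)\le e^\eps\,\P_{S'}(\hat F\in E)$ for every event $E$ and all
$S,S'$ that differ in one record. Throughout,
\[
0<\eps\le1,\qquad N\triangleq n\eps .
\]
We write $[k]=\{1,\dots,k\}$, and $[t]_r$ for the projection of $t\in\R$ onto
$[-r,r]$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

\subsection{Definitions of minimax optimality}

The minimax excess empirical risk is
\begin{equation}\label{eq:minimax}
\cR_q(\cF)\triangleq\inf_{\hat F}\sup_S
\Big\{\E L_S(\hat F)-\inf_{f\in\cF}L_S(f)\Big\},
\end{equation}
where $\hat F$ ranges over $\eps$-private learners and $S$ over datasets of $n$
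records with losses in $\cL_q$. We write $\cR_q^{\lin}(\cF)$ when $\hat F$ must
be a linear function of $x$, with no restriction on its norm.

The population version $\bar\cR_q(\cF)$ is defined in the same way. There $S$
consists of $n$ independent draws from an arbitrary law $P$, and $L_S$ is
replaced by $L_P(F)\triangleq\E_{(x,\varphi)\sim P}[\varphi(F(x))-\varphi(0)]$.
By Lemma~\ref{lem:resample}, every lower bound on \eqref{eq:minimax} at sample
size $3n$ is a lower bound on the population version at sample size $n$.

\subsubsection{Linear and kernel predictors}

Let $\cH$ be a separable Hilbert space of dimension $d\le\infty$, let $\cX$ be
its unit ball, and put $\FH\triangleq\{\ip w\cdot:\|w\|\le1\}$. Through the
feature map, this covers the unit ball of every separable reproducing kernel
Hilbert space whose kernel is bounded by one. Define
\begin{equation}\label{eq:psi}
\psi_q(N,d)\triangleq\min\Big\{1,\ N^{-\frac q{q+1}},\
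\frac{\sqrt{d\log(e+N/d^{(q+1)/2})}}{N},\ \frac dN\Big\},
\end{equation}
where the last two terms are omitted if $d=\infty$. Up to logarithmic factors,
this is the rate under approximate privacy for both Lipschitz and smooth convex
losses \citep{ABGMU22}.
\begin{description}
\item[Q1.] What is the order of $\cR_q(\FH)$? Is it polynomially larger than the
rate under approximate privacy?
\item[Q2.] Can the optimal rate be reached by a linear output?
\end{description}

\subsubsection{Convex aggregation}

In convex aggregation \citep{Tsybakov03}, one competes with the best convex
combination of $M\ge2$ given functions with values in $[-1,1]$. Replacing $x$ by
the vector of these $M$ values reduces every dictionary to
\[
\cX=[-1,1]^M,\qquad
\FC\triangleq\Big\{\ip\theta\cdot:\theta_j\ge0,\ \textstyle\sum_j\theta_j=1\Big\}.
\]
The constrained Lasso in dimension $p$ is the case of the $M=2p$ signed
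coordinates. Under approximate privacy its rate in high dimension is $N^{-2/3}$,
up to logarithmic factors \citep{TTZ15}.
\begin{description}
\item[Q3.] Can the exponent $2/3$ be attained under pure privacy?
\item[Q4.] Which property of a general class $\cF$ determines $\cR_1(\cF)$?
\end{description}

\section{Linear and kernel predictors}\label{sec:hilbert}

\subsection{Lower bounds}

The first bound applies to all learners.

\begin{theorem}[Lower bound]\label{th:lower}
For all $n$, $\eps$, $d$ and $q$, we have $\cR_q(\FH)\gtrsim\psi_q(N,d)$. The
bound holds already for convex losses.
\end{theorem}

Apart from its logarithm and the term $d/N$, this bound is the one that is
familiar from approximate privacy. The logarithm is obtained by hiding each of
several informative points among many uninformative ones. The next bound shows
that linear outputs are polynomially worse.

\begin{theorem}[Lower bound for linear outputs]\label{th:lower-lin}
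For all $n$, $\eps$, $d$ and $q$,
\[
\cR_q^{\lin}(\FH)\gtrsim\min\big\{1,\ N^{-\frac q{q+2}},\ d/N\big\}.
\]
The bound holds already for the losses $\rho_q(t-y)$ with $y\in\{0,1\}$.
\end{theorem}

In the hard instance, most records ask for a prediction near zero and a small
group asks for the prediction one at a secret point $v$. A linear function that
satisfies both must be well aligned with $v$, and so reveals a constant fraction
of its coordinates. A nonlinear function can serve the small group while
revealing much less.

\subsection{Upper bounds}\label{sec:mechanism}

We first describe a general selection rule. Let $\cB_0,\dots,\cB_J$ be finite
sets, and suppose that each $b=(b_0,\dots,b_J)\in\prod_j\cB_j$ defines a
predictor
\begin{equation}\label{eq:tree}
F_b=\sum_{j=0}^J\chi_j^{b_0,\dots,b_j},\qquad
\sup_{x}\big|\chi_j^{b_0,\dots,b_j}(x)\big|\le r_j .
\end{equation}
All these objects are chosen without looking at the data. The learner draws
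$\hat b_0,\dots,\hat b_J$ in turn, with
\begin{equation}\label{eq:rule}
\P(\hat b_j=b_j\mid\hat b_0,\dots,\hat b_{j-1})\propto
\exp\{-\beta_jV_j(\hat b_0,\dots,\hat b_{j-1},b_j)\},\qquad
V_j(b_0,\dots,b_j)\triangleq\min_{b_{j+1},\dots,b_J}nL_S(F_b),
\end{equation}
and returns $F_{\hat b}$. The parameters $\beta_j$ are given in
Lemma~\ref{lem:tree}.

For $\FH$, the learner draws independent Gaussian processes $G_1,\dots,G_{2^J}$
with $\E G_l(x)G_l(x')=\ip x{x'}$. In finite dimension these are random linear
functions, and for a kernel they are sample paths with that kernel as
covariance. Given signs $s_1,\dots,s_{2^J}$, put $h_l=\sqrt{\pi/2}\,s_lG_l$ and
\begin{equation}\label{eq:predictor}
g_j\triangleq2^{-j}\sum_{l\le2^j}h_l,\qquad
F\triangleq[g_0]_{r_0}+\sum_{j=1}^J[g_j-g_{j-1}]_{r_j},\qquad
r_j\triangleq4\cdot2^{-j/2}\sqrt{J-j+1}.
\end{equation}
This has the form \eqref{eq:tree}, with $b_j$ the block of signs indexed by
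$I_0=\{1\}$ or $I_j=\{2^{j-1}+1,\dots,2^j\}$.

\begin{theorem}[Upper bound]\label{th:upper}
For all $n$, $\eps$, $d$ and $q$,
\begin{equation}\label{eq:upper}
\cR_q(\FH)\lesssim\psi_q(N,d),\qquad
\bar\cR_q(\FH)\lesssim\psi_q(N,d)+\frac{\log(e+N)}{\sqrt n}.
\end{equation}
If $d<\infty$, then also
$\cR_q^{\lin}(\FH)\lesssim\min\{1,N^{-q/(q+2)},d/N\}$.
\end{theorem}

Three observations drive the proof. First, with $K=2^J$ suitable signs, $g_J$ is
an unbiased approximation of any $f\in\FH$ with error $K^{-1/2}$. Selecting all
signs at once would cost $K/N$, which is the source of the earlier exponents.
Second, clipping the increments hardly changes this approximation, and it adds
almost no bias because the increments are symmetric. Third, once the first $j$
blocks are fixed, the remaining ones can move any prediction by only about
$2^{-j/2}$. One record then has correspondingly little influence on the scores,
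and the total cost of selection falls from $K/N$ to $\sqrt K/N$.

Theorems~\ref{th:lower}--\ref{th:upper} answer Q1 and Q2:
\[
\cR_q(\FH)\asymp\psi_q(N,d),\qquad
\cR_q^{\lin}(\FH)\asymp\min\{1,N^{-\frac q{q+2}},d/N\}\quad(d<\infty).
\]
In particular, at fixed $\eps$ a kernel support vector machine can be matched
under pure privacy with excess population risk $O(\log n/\sqrt n)$. This is
within a logarithm of the rate without privacy, and it answers the statistical
side of the question of \citet{CMS11}.

\section{Convex aggregation}\label{sec:convex}

\subsection{Lower bounds}

\begin{theorem}[Lower bound]\label{th:lower-convex}
If $M\ge N^2$, then
\begin{equation}\label{eq:lower-convex}
\cR_q(\FC)\gtrsim\min\Big\{1,\Big(\frac{\log M}N\Big)^{\frac q{q+1}}\Big\}.
\end{equation}
For every $M\ge2$, we have
$\cR_q^{\lin}(\FC)\gtrsim\min\{1,N^{-q/(q+2)},M/N\}$. Both bounds hold already
for the losses $\rho_q(t-y)$ with $|y|\le1$.
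\end{theorem}

\subsection{Upper bounds}

We use \eqref{eq:rule} and \eqref{eq:predictor} again. Now each $h_l$ is one of
the $M$ coordinate functions, and $b_j\in[M]^{I_j}$ lists the coordinates in
block $j$.

\begin{theorem}[Upper bound]\label{th:upper-convex}
For all $n$, $\eps$, $M\ge2$ and $q$,
\[
\cR_q(\FC)\lesssim\min\Big\{1,\Big(\frac{\log M}N\Big)^{\frac q{q+1}}\Big\},
\qquad
\bar\cR_q(\FC)\lesssim\Big(\frac{\log M}N\Big)^{\frac q{q+1}}
+\log(e+N)\sqrt{\frac{\log M}n}.
\]
\end{theorem}

The answer to Q3 is thus positive. For the Lasso, the privacy cost under pure
privacy is $(\log M/N)^{2/3}$, in place of the cost of order $N^{-1/2}$ in
\citet{AFKT21}. By Theorem~\ref{th:lower-convex}, no linear combination of the
dictionary achieves this improvement.

\section{General classes}\label{sec:general}

Let $\cX$ be finite and $\cF\subseteq[-1,1]^\cX$ nonempty. For $0<s\le1$, let
$C_s$ be the least value of $\log K$ for which the following exists: a random
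list of functions $g_1,\dots,g_K$, whose law does not depend on $f$, together
with a random index $I_f$ for each $f\in\cF$, such that
\begin{equation}\label{eq:comm}
\P\big(|g_{I_f}(x)-f(x)|>s\big)\le1/3\qquad\text{for all }f\in\cF,\ x\in\cX .
\end{equation}
Thus $C_s$ is the public-coin one-way communication complexity, in nats, of
evaluating $f(x)$ to accuracy $s$. Define
\[
\Psi\triangleq\sup_{0<s\le1}\ s\cdot\min\{1,C_s/N\}.
\]

\begin{theorem}[Lower and upper bounds]\label{th:general}
For every such class,
\[
\frac1{100}\Big(\Psi-\frac3N\Big)\le\cR_1(\cF)
\lesssim\Big(\Psi+\frac1N\Big)\log^3(e+N).
\]
\end{theorem}

This answers Q4, with constants that do not depend on $|\cX|$. Information at
scale $s$ is charged $sC_s/N$, whereas a single selection from a list of
accuracy $s$ would charge $C_s/N$. If $C_s\asymp s^{-p}$ with $p\ge1$, the rate
is $N^{-1/p}$ up to logarithms, compared with $N^{-1/(p+1)}$ for a single
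selection.

\section{Discussion}\label{sec:disc}

For linear prediction and convex aggregation, the polynomial gap between pure
and approximate privacy comes from insisting on a linear output. It disappears
when the predictor may be a short sum of clipped linear functions.

Our results have three limitations. First, rule \eqref{eq:rule} enumerates
exponentially many candidates, and we do not know whether the rates can be
reached in polynomial time. Second, the empirical rates are exact, but the
population bounds carry a factor $\log(e+N)$ on the term that is present without
privacy. They are exact when the privacy term dominates, and we have not removed
this factor otherwise. Third, the lower bound \eqref{eq:lower-convex} covers
only $M\ge N^2$, and Theorem~\ref{th:general} leaves a polylogarithmic gap.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{th:lower}}

\subsection{Preliminaries}

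We use group privacy repeatedly: if $S$ and $S'$ differ in $m$ records, then
$\P_S(E)\le e^{\eps m}\P_{S'}(E)$. In the next two lemmas, $\cF$ is $\FH$ or
$\FC$. A list of fewer than $n$ records is padded with copies of $(0,\rho_q)$.
On these copies every $f\in\cF$ has loss zero and every predictor has
nonnegative loss.

\begin{lemma}[Packing in independent groups]\label{lem:packing}
Let $k\ge1$, $b\ge2$ and $\mu\ge1$ be integers with $\mu\eps\le\log b+2$. For
$g\in[k]$ and $\theta\in[b]$, let $S_{g,\theta}$ be lists of records with losses
in $\cL_q$, of a common length at most $n/k$. Assume that $S_{g,\theta}$ and
$S_{g,\theta'}$ differ in at most $\mu$ positions. Let $\Delta_{g,\theta}(F)$ be
the total loss of $F$ on $S_{g,\theta}$ minus the least total loss of any
function on that list. Suppose that
\begin{enumerate}
\item[(a)] $\max\{\Delta_{g,\theta}(F),\Delta_{g,\theta'}(F)\}\ge\eta$ for all
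$F$, $g$ and $\theta\ne\theta'$;
\item[(b)] for each $(\theta_g)\in[b]^k$, some $f\in\cF$ has
$\Delta_{g,\theta_g}(f)=0$ for all $g$.
\end{enumerate}
Then $\cR_q(\cF)\ge k\eta/(16n)$.
\end{lemma}

\begin{proof}
Draw $(\theta_g)$ uniformly and concatenate the lists $S_{g,\theta_g}$. By (b),
the excess risk of $\hat F$ is at least
$n^{-1}\sum_g\Delta_{g,\theta_g}(\hat F)$. Fix $g$ and all other coordinates,
and let $\P_\theta$ be the law of the output when $\theta_g=\theta$. By (a), the
events $E_\theta=\{\Delta_{g,\theta}(\hat F)<\eta\}$ are disjoint. Hence, for
each $\theta'$,
\[
1\ge\P_{\theta'}(E_{\theta'})+e^{-\mu\eps}\sum_{\theta\ne\theta'}\P_\theta(E_\theta).
\]
Put $p=b^{-1}\sum_\theta\P_\theta(E_\theta)$. Averaging over $\theta'$ gives
$1\ge p\{1+(b-1)e^{-\mu\eps}\}\ge p\{1+1/(2e^2)\}$, so $1-p\ge1/16$. Thus
$\E\Delta_{g,\theta_g}(\hat F)\ge\eta/16$ for every $g$.
\end{proof}

\begin{lemma}[Shattered sets]\label{lem:shatter}
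Let $1/a$ be a positive integer, and suppose that $\cF$ realizes every vector in
$\{-a,a\}^k$ on some points $x_1,\dots,x_k$. If $m$ is a positive integer with
$m\eps\le2$ and $kma^{1-q}\le n$, then $\cR_q(\cF)\ge kma/(64n)$. Only the
losses $\rho_q(t-y)$ with $|y|\le1$ are needed.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:packing} with two states $\theta=\pm1$ and $\mu=m$. All
records of group $g$ are at $x_g$. For $q=1$, take $m$ records with loss
$|t-\theta a|$. For $q=2$, take $m$ records with loss $\rho_2(t-\theta)$ and
$m(1/a-1)$ with loss $\rho_2(t)$; on $[-1,1]$ their sum is
$m(t-\theta a)^2/(4a)$ plus a constant. In both cases the total loss is convex
and minimized at $\theta a$. It exceeds its minimum by at least $\eta=ma/4$ when
$\theta t\le0$.
\end{proof}

Taking $k=a=1$ and $m=\min\{n,\lceil1/\eps\rceil\}$ gives, for both classes,
\begin{equation}\label{eq:base}
\cR_q^{\lin}(\cF)\ge\cR_q(\cF)\gtrsim\min\{1,1/N\}.
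\end{equation}
The next lemma is a version of a reduction of \citet{BFTT19}.

\begin{lemma}[Resampling]\label{lem:resample}
An $\eps$-private learner with $n$ samples and excess population risk at most
$\alpha$ yields an $\eps$-private learner with $3n$ records and excess empirical
risk at most $\alpha$.
\end{lemma}

\begin{proof}
Run the learner on $n$ records drawn with replacement from $S$. The risk bound
is immediate. Let $S$ and $S'$ differ in record $i$, and let
$B\sim\mathrm{Bin}(n,1/(3n))$ count the draws of $i$. Redrawing these $B$
entries from the other indices gives a sample that is independent of $B$ and is
the same for $S$ and $S'$. Let $p$ be the probability of an output event $E$
under that sample. Then $\P_S(E)\le p\,\E e^{\eps B}\le pe^{2\eps/3}$ and
$\P_{S'}(E)\ge p\,\E e^{-\eps B}\ge pe^{-\eps/3}$.
\end{proof}

\subsection{Proof of the main result}

\step{Step 1: Parameters.}
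Put $D=\min\{d,N^{2/(q+1)}\}$ and $T=N/D^{(q+1)/2}\ge1$. If $D<100$, then $d$ or
$N$ is bounded, and \eqref{eq:base} proves the theorem. Assume $D\ge100$.
Considering the two possible values of $D$ in \eqref{eq:psi} shows that
\begin{equation}\label{eq:psi-bound}
\psi_q(N,d)\le\sqrt{D\min\{D,\log(e+T)\}}\,/N .
\end{equation}
Let $b=\max\{2,\lfloor\min(\sqrt T,e^{D/100})\rfloor\}$, so that
$\log b\le D/100$ and $\log b\gtrsim\min\{D,\log(e+T)\}$. Let $k\ge1$ be the
largest perfect square not exceeding $D/(100\log b)$. Put $a=k^{-1/2}$ and
$m=\lceil\log b/(2\eps)\rceil$. Then $2m\eps\le\log b+2$ and
$m\le2\log b/\eps$.

\step{Step 2: The points.}
Let $p=\lceil8\log b\rceil$. By Hoeffding's inequality, a given vector of
$\{\pm p^{-1/2}\}^p$ has inner product above $1/2$ with at most a fraction
$e^{-p/8}\le1/b$ of that set. Greedy selection therefore gives $b$ unit vectors
with pairwise inner products at most $1/2$. Since $kp\le10k\log b\le d$, we can
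place $k$ copies $\{x_{g,i}:i\in[b]\}$ of this family in orthogonal subspaces.
For $(\theta_g)\in[b]^k$, the unit vector $w=a\sum_gx_{g,\theta_g}$ satisfies
\begin{equation}\label{eq:witness}
\ip w{x_{g,\theta_g}}=a,\qquad \ip w{x_{g,i}}\le a/2\quad(i\ne\theta_g).
\end{equation}

\step{Step 3: The records.}
For $q=1$, the list $S_{g,\theta}$ has $m$ records with loss $(t-a/2)_+$ at
every $x_{g,i}$, and $2m$ further records with loss $(a-t)_+$ at $x_{g,\theta}$.
For $q=2$, it has $4m/a$ records with loss $\rho_2((t-a/2)_+)$ at every
$x_{g,i}$, and $m$ further records with loss $-t$ at $x_{g,\theta}$. All these
losses are convex and in $\cL_q$. Two states differ in at most $\mu=2m$
positions. Since $b\log b\le4T$ and $k\le D/69$, the total number of records is
at most
\[
5k^{(q+1)/2}bm\le10k^{(q+1)/2}b\log b/\eps\le n .
\]

At $x_{g,i}$ with $i\ne\theta$, the total loss is minimized by every $t\le a/2$,
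and its excess is at least $ma/16$ for $t\ge3a/4$. At $x_{g,\theta}$, the total
loss is convex and minimized at $t=a$, and its excess is at least $ma/16$ for
$t\le3a/4$. Thus (b) follows from \eqref{eq:witness}. Comparing
$F(x_{g,\theta})$ with $3a/4$ gives (a) with $\eta=ma/16$. By
Lemma~\ref{lem:packing},
\[
\cR_q(\FH)\gtrsim\frac{kma}n\gtrsim\frac{\sqrt k\log b}N
\gtrsim\frac{\sqrt{D\log b}}N .
\]
Together with \eqref{eq:psi-bound}, this proves the theorem.\qed

\section{Proof of Theorem~\ref{th:lower-lin}}\label{app:lin}

If $\min\{d,N^{2/(q+2)}\}<2^{48}$, the claim follows from \eqref{eq:base}.
Otherwise let $D\ge2^{48}$ be the largest perfect square not exceeding this
minimum. We work in a subspace identified with $\R^D$ and show that the excess
risk is $\gtrsim D/N$.

\step{Step 1: Background points.}
For $z$ uniform on $\{\pm1\}^D$ we have $\E\ip uz^4\le3\|u\|^4$, so
$\E|\ip uz|\ge\|u\|/\sqrt3$ by H\"older's inequality. Take $B=64D$ independent
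copies $z_i$. Symmetrization and the contraction principle \citep{LT91} give
\[
\E\sup_{\|u\|\le1}\Big\{\E|\ip uz|-\frac1B\sum_i|\ip u{z_i}|\Big\}
\le2\sqrt{D/B}=\frac14 .
\]
Hence there are unit vectors $x_i=z_i/\sqrt D$ such that
\begin{equation}\label{eq:spread}
\frac1B\sum_{i\le B}|\ip u{x_i}|\ge\frac{\|u\|}{4\sqrt D}
\qquad\text{for all }u\in\R^D .
\end{equation}

\step{Step 2: The datasets.}
Put
\[
m_0=\lfloor2^{-24}D^{q/2}/\eps\rfloor\ge1,\qquad A=Bm_0D^{-q/2},\qquad m=64A .
\]
Then $m$ is an integer and $2^{-13}D\le m\eps\le2^{-12}D$. For
$v\in\{\pm D^{-1/2}\}^D$, let $S_v$ contain $m_0$ copies of $(x_i,\rho_q)$ for
each $i$, and $m$ copies of $(v,\rho_q(\cdot-1))$. There are at most
$D^{1+q/2}/\eps\le n$ such records, and we pad as before. Let $v$ be uniform.
Since $\rho_q(t)\le|t|^q$ and $\E\ip v{x_i}^2=1/D$, the predictor $\ip v\cdot$
has expected total loss at most $A$ on $S_v$.

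\step{Step 3: A good linear output reveals $v$.}
Suppose that $\ip u\cdot$ has total loss at most $m/16=4A$ on $S_v$. The records
at $v$ force $\ip uv\ge1/2$. The background records, Jensen's inequality and
\eqref{eq:spread} force
\[
\rho_q\big(\|u\|/(4\sqrt D)\big)\le4D^{-q/2}=\rho_q(4/\sqrt D),
\]
so $\|u\|\le16$. Let $E_v=\{u:\|u\|\le16,\ \ip uv\ge1/2\}$. By Hoeffding's
inequality, each fixed $u$ lies in $E_v$ with probability at most
$\exp(-2^{-11}D)$ over $v$.

Let $S_0$ be obtained from $S_v$ by replacing the $m$ records at $v$ with
padding. It does not depend on $v$, and group privacy gives
\[
\E_v\P_{S_v}(E_v)\le e^{\eps m}\,\E_v\P_{S_0}(E_v)\le\exp(-2^{-12}D)\le1/2 .
\]
The expected total loss of the learner is therefore at least $2A$. Its excess
risk, averaged over $v$, is at least $A/n\gtrsim D/N$.\qed

\section{Proof of Theorem~\ref{th:upper}}

\subsection{Preliminaries}

\begin{lemma}[Selection by scales]\label{lem:tree}
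Consider predictors of the form \eqref{eq:tree} with $r_j>0$, and losses in
$\cL_1$. Let $H_j\ge\log|\cB_j|$, and put $R_j=\sum_{i\ge j}r_i$ and
$\Gamma=\sum_j\sqrt{R_jH_j}$. For suitable $\beta_j$, rule \eqref{eq:rule} is
$\eps$-private and satisfies
\[
\E L_S(F_{\hat b})\le\min_bL_S(F_b)+4\Gamma^2/N\qquad\text{for every }S .
\]
\end{lemma}

\begin{proof}
A level with $H_j=0$ involves no choice and is skipped. For the other levels,
put $\eps_j=\eps\sqrt{R_jH_j}/\Gamma$ and $\beta_j=\eps_j/(4R_j)$.

Let $S'$ be obtained from $S$ by replacing $(x,\varphi)$ with $(x',\varphi')$;
here $\varphi'$ denotes a second loss. Fix $b_0,\dots,b_{j-1}$, and let $U$ be
the sum of the first $j$ terms in \eqref{eq:tree}. Every continuation $b$
satisfies $\sup|F_b-U|\le R_j$. Hence, with $c=\varphi(U(x))-\varphi'(U(x'))$,
\[
|nL_S(F_b)-nL_{S'}(F_b)-c|\le2R_j .
\]
The number $c$ does not depend on $b_j,\dots,b_J$. Taking minima, the scores
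$V_j$ under $S$ and $S'$ differ from each other by $c$ up to an error $2R_j$,
for every $b_j$. The constant $c$ cancels in the normalization, so the
conditional probabilities in \eqref{eq:rule} change by a factor at most
$e^{4\beta_jR_j}=e^{\eps_j}$. Multiplying over $j$ proves privacy.

For a law $\pi\propto e^{-\beta V}$ on a finite set $\cB$, with normalizing
constant $Z\ge e^{-\beta\min V}$ and Shannon entropy $H(\pi)\le\log|\cB|$, we
have
\[
\E_\pi V=\{H(\pi)-\log Z\}/\beta\le\min V+\beta^{-1}\log|\cB| .
\]
Also $\min_{b_j}V_j=V_{j-1}$, where $V_{-1}=\min_bnL_S(F_b)$. Therefore
$\E V_J\le V_{-1}+\sum_jH_j/\beta_j=V_{-1}+4\Gamma^2/\eps$.
\end{proof}

\begin{lemma}[Clipped Maurey sampling]\label{lem:maurey}
Let $h_1,\dots,h_{2^J}$ be i.i.d.\ real random variables with mean $t$, such
that $\E\cosh(\lambda h_1)\le e^{\lambda^2}$ for all $\lambda\in\R$. Define $F$
by \eqref{eq:predictor}. Then, for every $\varphi\in\cL_q$,
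\[
\E\varphi(F)\le\varphi(t)+15\cdot2^{-qJ/2}.
\]
\end{lemma}

\begin{proof}
Put $v_0=g_0$ and, for $j\ge1$,
\[
v_j=g_j-g_{j-1}=2^{-j}\sum_{l\le2^{j-1}}(h_{2^{j-1}+l}-h_l).
\]
The summands are independent and symmetric. By convexity,
$\E e^{\lambda(h_2-h_1)}=\E\cosh(\lambda(h_2-h_1))\le\E\cosh(2\lambda h_1)
\le e^{4\lambda^2}$. With $\sigma_j^2=4\cdot2^{-j}$, Chernoff's bound gives
$\P(|v_j|>z)\le2\exp\{-z^2/(2\sigma_j^2)\}$. The same bound holds for $j=0$
directly from the hypothesis.

Let $e_j=v_j-[v_j]_{r_j}$. Since $r_j^2=4\sigma_j^2(J-j+1)$,
\[
\E e_j^2=\int_0^\infty2z\,\P(|v_j|>r_j+z)\,dz
\le4\sigma_j^2e^{-r_j^2/(2\sigma_j^2)}=16\cdot2^{-j}e^{-2(J-j+1)}.
\]
We have $F=g_J-\sum_je_j$, and the hypothesis implies $\E h_1^2\le2$. Hence
\[
\|F-t\|_{L_2}\le2^{-J/2}\Big\{\sqrt2+\frac4e\sum_{i\ge0}(\sqrt2/e)^i\Big\}
\le5\cdot2^{-J/2}.
\]
This proves the case $q=1$. For $j\ge1$, symmetry gives $\E e_j=0$, so
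$|\E F-t|\le\E|e_0|\le4e^{-J-1}\le2\cdot2^{-J}$. The case $q=2$ follows from
$\E\varphi(F)-\varphi(t)\le|\E F-t|+\E(F-t)^2/2$.
\end{proof}

For the radii in \eqref{eq:predictor},
\begin{equation}\label{eq:Rj}
R_j\le14\cdot2^{-j/2}\sqrt{J-j+1}.
\end{equation}

\subsection{Proof of the main results}

The zero predictor has excess risk at most $1$, so assume $N\ge1$.

\step{Step 1: Approximation by signs.}
Fix an orthonormal basis $(e_i)$ of $\cH\oplus\R$, and identify $x\in\cH$ with
$(x,0)$. Put $G_l(u)=\sum_i\gamma_{l,i}\ip u{e_i}$ with independent standard
Gaussian $\gamma_{l,i}$. For each $u$ the series converges almost surely, and we
set $G_l(u)=0$ where it does not. If $d=\infty$, let $\cB_j=\{\pm1\}^{I_j}$. If
$d<\infty$, let
\[
\cB_j=\{(\sign G_l(u))_{l\in I_j}:u\in\R^{d+1}\},\qquad\sign0=1 .
\]
We may always take $H_j=2^j$. Halfspaces through the origin of $\R^{d+1}$ have
VC dimension $d+1$. So when $2^j\ge d+1$, Sauer's lemma also allows
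\begin{equation}\label{eq:sauer}
H_j=(d+1)\log\{e2^j/(d+1)\}.
\end{equation}
By Lemma~\ref{lem:tree}, the learner is $\eps$-private for every realization of
the $G_l$, and these are independent of the data.

Fix $S$ and $\|w\|\le1$. Let $\bar w=(w,\sqrt{1-\|w\|^2})$, a unit vector, and
consider the admissible signs $s_l=\sign G_l(\bar w)$. For each $x\in\cX$, the
variables $h_l(x)=\sqrt{\pi/2}\,s_lG_l(x)$ are i.i.d., with
\[
\E h_l(x)=\ip wx,\qquad
\E\cosh(\lambda h_l(x))=e^{\pi\lambda^2\|x\|^2/4}\le e^{\lambda^2}.
\]
Apply Lemma~\ref{lem:maurey} to each record, and then Lemma~\ref{lem:tree}. This
gives
\begin{equation}\label{eq:master}
\E L_S(\hat F)-L_S(\ip w\cdot)\le15\cdot2^{-qJ/2}+4\Gamma^2/N .
\end{equation}

\step{Step 2: The dimension-free term.}
With $H_j=2^j$, \eqref{eq:Rj} gives
\begin{equation}\label{eq:Gamma}
\Gamma\lesssim\sum_{j\le J}2^{j/4}(J-j+1)^{1/4}\lesssim2^{J/4}.
\end{equation}
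For $J=\lceil\frac2{q+1}\log_2N\rceil$, the right side of \eqref{eq:master} is
$\lesssim N^{-q/(q+1)}$.

\step{Step 3: The intermediate term.}
Let $d<\infty$ and $T=N/d^{(q+1)/2}$. If $T<1$, the third term of \eqref{eq:psi}
exceeds the second, so assume $T\ge1$. Put
\[
j_*=\lceil\log_2(d+1)\rceil,\qquad J=j_*+\lceil2\log_2T\rceil,\qquad
\Lambda=J-j_*+1\lesssim\log(e+T).
\]
Then $2^{-qJ/2}\le d^{-q/2}/T=\sqrt d/N$. Write $j=j_*+i$, so that
$J-j+1\le\Lambda(1+|i|)$. For $i\le0$ use $H_j=2^j\lesssim d2^i$, and for $i>0$
use \eqref{eq:sauer}, which is $\lesssim d(1+i)$. In both cases \eqref{eq:Rj}
yields
\[
R_jH_j\lesssim\sqrt{d\Lambda}\;2^{-|i|/2}(1+|i|)^{3/2}.
\]
Hence $\Gamma^2\lesssim\sqrt{d\Lambda}$, and \eqref{eq:master} gives the third
term of \eqref{eq:psi}.

\step{Step 4: The term $d/N$.}
Let $d<\infty$, and let every $\cB_j$ be one fixed $1/2$-net of the unit ball,
contained in the ball and of size at most $5^d$. Put
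$F_b=\sum_{j\le J}2^{-j}\ip{b_j}\cdot$ and $J=\lceil\log_2N\rceil$. Applying the
net repeatedly to the residual shows that every $f\in\FH$ is uniformly within
$2^{-J-1}$ of some $F_b$. Lemma~\ref{lem:tree} with $r_j=2^{-j}$ and
$H_j=d\log5$ gives excess risk $\lesssim d/N$. This output is linear. The first
bound in \eqref{eq:upper} is now proved.

\step{Step 5: Population risk.}
Since $\E\inf_fL_S(f)\le\inf_fL_P(f)$, we may normalize $\varphi(0)=0$ and bound
the excess population risk by the expected excess empirical risk plus
$\E\max_b(L_P-L_S)(F_b)$. Let $\xi_i$ be independent uniform signs. The
contraction principle \citep{LT91} states that composing with $1$-Lipschitz maps
does not increase $\E\max_v\sum_i\xi_iv(x_i)$. Symmetrize, and apply this
principle first to the losses and then to each clipping map. With $v_j$ as in
Lemma~\ref{lem:maurey}, we obtain
\begin{equation}\label{eq:rad}
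\E\max_b(L_P-L_S)(F_b)\le\frac2n\sum_{j=0}^J\E\max_b\sum_{i\le n}\xi_iv_j(x_i).
\end{equation}
Each $v_j$ is a fixed linear combination of the $h_l$ whose coefficients have
absolute sum one. So each expectation on the right is at most
\[
\sqrt{\pi/2}\;\E\Big|\sum_i\xi_iG_1(x_i)\Big|=\E\Big\|\sum_i\xi_ix_i\Big\|\le\sqrt n .
\]
In Steps 2 and 3 we have $J+1\lesssim\log(e+N)$. In Step 4 the output is linear
with norm at most $2$, and the left side of \eqref{eq:rad} is at most
$4/\sqrt n$. This proves the second bound in \eqref{eq:upper}.

\step{Step 6: Linear outputs.}
Let $d<\infty$ and $K=\lceil N^{2/(q+2)}\rceil$. For $s\in\{\pm1\}^K$, the
function $g_s=\sqrt{\pi/2}\,K^{-1}\sum_{l\le K}s_lG_l$ is linear. Apply
Lemma~\ref{lem:tree} with a single level to the functions $[g_s]_2$, at a cost
of at most $8K/N$, and return the unclipped $g_{\hat s}$. For all $s$, we have
$|g_s(x)|\le Z\triangleq\sqrt{\pi/2}\,K^{-1}\sum_l|G_l(x)|$. Since $\E Z\le1$,
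\[
\E(Z-2)_+\le\operatorname{Var}(Z)/4\le1/(2K).
\]
Clipping thus changes the expected loss by at most $1/(2K)$, however $s$ is
chosen. For the signs of Step 1, $g_s(x)$ has mean $\ip wx$ and variance at most
$2/K$. The excess risk is therefore at most
$(2/K)^{q/2}+1/K+8K/N\lesssim N^{-q/(q+2)}$. Together with Step 4, this proves
the last claim.\qed

\section{Proof of Theorem~\ref{th:lower-convex}}

\step{Step 1: Parameters.}
By \eqref{eq:base}, in proving \eqref{eq:lower-convex} we may assume that $N$,
and hence $M$, exceeds a large constant. Put
$L=\min\{\lfloor(\log M)/10\rfloor,\lfloor N/8\rfloor\}\ge1$. Let $p$ be the
largest perfect square with $8Lp^{(q+1)/2}\le N$, and put $k=Lp$ and
$a=1/(4\sqrt p)$.

\step{Step 2: A shattered set.}
We show that the convex hull of some $M$ vectors in $\{\pm1\}^k$ contains
$[-a,a]^k$. Inclusions of this kind are known for random polytopes
\citep{LPRT05}, and the version that we need has a short proof.

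Fix $y\in\R^k$ with $\|y\|_1=1$, and split the coordinates into $L$ blocks of
size $p$. Let $z$ be uniform on $\{\pm1\}^k$. By the Paley--Zygmund inequality
and symmetry, each block $I$ satisfies
$\ip{z_I}{y_I}\ge\|y_I\|_2/2\ge2a\|y_I\|_1$ with probability at least $3/32$.
Hence $\P(\ip zy\ge2a)\ge11^{-L}\ge M^{-1/4}$.

Take $M$ independent copies $z^1,\dots,z^M$ and an $a$-net of the $\ell_1$ unit
sphere, in the $\ell_1$ norm, of size at most $(3/a)^k$. Since
$k\le N\le\sqrt M$, we have $(3/a)^k\exp(-M^{3/4})<1$ for large $M$. Thus some
realization satisfies $\max_j\ip{z^j}y\ge2a$ on the net, and consequently
$\max_j\ip{z^j}y\ge a\|y\|_1$ for all $y$. The inclusion follows by separation.

The class $\FC$ therefore realizes all of $\{-a,a\}^k$ on the points
$x_g=(z^1_g,\dots,z^M_g)$, $g\in[k]$. With $m=\lceil1/\eps\rceil$ we have
$kma^{1-q}\le8Lp^{(q+1)/2}/\eps\le n$. Lemma~\ref{lem:shatter} gives
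$\cR_q(\FC)\gtrsim L\sqrt p/N\gtrsim(L/N)^{q/(q+1)}$, which is
\eqref{eq:lower-convex}.

\step{Step 3: Linear outputs.}
Repeat Appendix~\ref{app:lin} with $d=\lfloor M/2\rfloor$. Every point used
there has the form $x=z/\sqrt D$ with $z\in\{\pm1\}^D\cup\{0\}$. Map it to
$(z,-z,0,\dots,0)\in[-1,1]^M$. A linear function of the image is a linear
function of $x$. The comparator $\ip vx=D^{-1}\sum_i\sign(v_i)z_i$ is a convex
combination of coordinates of the image. The same lower bound follows.\qed

\section{Proof of Theorem~\ref{th:upper-convex}}

If $N<\log M$, use the zero predictor. Otherwise fix $f=\ip\theta\cdot\in\FC$,
and let the $h_l$ be independent coordinate functions drawn according to
$\theta$. For each $x$, the variables $h_l(x)$ lie in $[-1,1]$ and have mean
$f(x)$, so Lemma~\ref{lem:maurey} applies. Averaging over the draws gives
$\min_bL_S(F_b)\le L_S(f)+15\cdot2^{-qJ/2}$.

We may take $H_j=2^j\log M$. As in \eqref{eq:Gamma}, this gives
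$\Gamma^2\lesssim2^{J/2}\log M$. Lemma~\ref{lem:tree} with
$J=\lceil\frac2{q+1}\log_2(N/\log M)\rceil$ proves the first bound. For the
second, each expectation on the right of \eqref{eq:rad} is at most
$\E\|\sum_i\xi_ix_i\|_\infty\le\sqrt{2n\log(2M)}$, and
$J+1\lesssim\log(e+N)$.\qed

\section{Proof of Theorem~\ref{th:general}}

\step{Step 1: From a learner to a list.}
The argument follows the lines of \citet{BNS19} and \citet{FX15}, with the
number of informative records adapted to the scale. Let a learner have excess
risk at most $\alpha>0$ on all datasets, and fix $s\in(0,1]$. We claim that
\begin{equation}\label{eq:claim}
\alpha\le s/100\quad\Longrightarrow\quad C_s\le100N\alpha/s+3 .
\end{equation}
Put $m=\lceil100n\alpha/s\rceil\le n$. Let $S_0$ be a fixed dataset in which all
losses are identically zero. Fix $f\in\cF$ and a law $Q$ on $\cX$. Replace $m$
records of $S_0$ by $(X_i,|\cdot-f(X_i)|)$, with $X_i$ drawn independently from
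$Q$. By the risk bound and Markov's inequality,
\[
\frac1m\sum_{i\le m}\P\big(|\hat F(X_i)-f(X_i)|>s\big)\le\frac{n\alpha}{ms}\le\frac1{100}.
\]
Let $X\sim Q$ be independent. Exchanging $X_i$ and $X$ alters one record, so
privacy gives $\P(|\hat F(X)-f(X)|>s)\le e/100\le0.03$. Hence, with probability
at least $1/2$, the output lies in
$\mathcal G=\{F:Q(|F-f|>s)\le0.06\}$. By group privacy, the output on $S_0$ lies
in $\mathcal G$ with probability at least $e^{-\eps m}/2$.

Form a list from $K=\lceil6e^{\eps m}\rceil$ independent runs on $S_0$. Its law
depends on neither $f$ nor $Q$, and it meets $\mathcal G$ with probability at
least $1-e^{-3}$. Thus, for every $f$ and $Q$, some rule for choosing an index
has failure probability at most $0.11$ on average over $x\sim Q$. For fixed $f$,
the vectors of failure probabilities of randomized rules form a convex subset of
$\R^\cX$. By separation, this set contains a vector with all coordinates below
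$1/3$. So \eqref{eq:comm} holds, and $C_s\le\log K\le\eps m+2$ proves
\eqref{eq:claim}.

It follows that $100\alpha\ge\min\{s,s(C_s-3)/N\}\ge s\min\{1,C_s/N\}-3/N$.
Taking the supremum over $s$ gives the lower bound.

\step{Step 2: From lists to a learner.}
If $\Psi+1/N\ge1/2$, use the zero predictor. Otherwise let $J\ge1$ be the
largest integer with $2^{-J}>\Psi+1/N$, so that $J\le\log_2N$. For $j\in[J]$,
put $s_j=2^{-j}$. Since $s_j>\Psi$, the definition of $\Psi$ gives
$s_jC_{s_j}\le N\Psi$.

At level $j$, draw $T=26J+1$ independent lists satisfying \eqref{eq:comm} with
$s=s_j$ and of optimal length. Let $b_j$ choose one function from each list, and
let $g_j$ be the pointwise median of the chosen functions. Put $g_0=0$ and
\[
F_b=\sum_{j=1}^J[g_j-g_{j-1}]_{3s_j}.
\]
Fix $f$ and use the indices $I_f$, independently across lists. By Hoeffding's
inequality, $\P(|g_j(x)-f(x)|>s_j)\le e^{-T/18}\le4^{-J}$ for all $j$ and $x$.
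If none of these $J$ events occurs, nothing is clipped at $x$ and
$F_b(x)=g_J(x)$. In all cases $|F_b-f|\le4$. Therefore
\[
\E|F_b(x)-f(x)|\le2^{-J}+4J4^{-J}\le3\cdot2^{-J}\le6(\Psi+1/N).
\]
Finally, $R_j\le6s_j$ and $H_j=TC_{s_j}$, so $\Gamma^2\le6TJ^2N\Psi$.
Lemma~\ref{lem:tree} bounds the excess risk by $6(\Psi+1/N)+24TJ^2\Psi$, which
proves the upper bound.\qed

\end{document}
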